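\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\hb}{\hbar}
\newcommand{\oo}{\mathcal O}
\newcommand{\ohb}{\mathcal O_\hbar}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\mathbf d}
\newcommand{\dr}{\mathrm{DR}}
\newcommand{\wh}{\widehat}
\newcommand{\OW}{\mathcal O\,\widehat\otimes\,W}
\newcommand{\End}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
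\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Euler derivations and quantization of line bundles]
{Euler Derivations and Quantization of\\ Line Bundles on Lagrangian Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baranovsky, Ginzburg, Kaledin and
Pecharich on the existence and classification of quantized line bundles on a
smooth Lagrangian subvariety. Differentiating the noncommutative period with
respect to $\hb$ replaces the lifting problem for Harish-Chandra torsors by a
linear problem.
\end{abstract}
\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{}
Fix a field $\kk$ of characteristic zero, a smooth symplectic $\kk$-variety
$(X,\omega)$, and a smooth closed Lagrangian subvariety
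$i_Y:Y\hookrightarrow X$. Call a Zariski sheaf $M$ of $\kk[[\hb]]$-modules
\emph{complete flat} if it has no $\hb$-torsion and $M=\varprojlim M/\hb^kM$.
Let $\ohb$ be a quantization of $X$, that is, a complete flat sheaf of algebras
with $\ohb/\hb\ohb=\oo_X$ in which $\hb^{-1}[-,-]$ induces the Poisson bracket.
A \emph{quantization} of a line bundle $L$ on $Y$ is a complete flat left
$\ohb$-module $M$ with $M/\hb M\cong(i_Y)_*L$.

Two invariants govern such modules. One is the period of Bezrukavnikov and
Kaledin \cite[Definition 4.1]{BK}, recalled in \S\ref{period}:
\[
\per(\ohb)=[\omega]+\hb\,\omega_1+\hb^2\omega_2+\cdots\ \in H^2_\dr(X)[[\hb]].
\]
For the other, let $J$ be the kernel of $\ohb\to\oo_Y$. The sheaf
$J/J^2=\mathcal T\!\mathit{or}_1^{\ohb}(\oo_Y,\oo_Y)$ is an extension of the
tangent sheaf $\T_Y$ by $\oo_Y$. The bracket $\hb^{-1}[-,-]$ and the module
structure $f\circ a=\frac12(fa+af)$ make it a Picard algebroid, whose class is
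denoted by $At(\ohb,Y)\in H^2(Y,\Omega_Y^{\ge1})$. Write $K_Y$ for the canonical
bundle. The purpose of this paper is to give a simpler proof of the following
result.

\begin{theorem}[{\cite[Theorem 1.1.4]{BGKP}}]\label{main}
\textup{(i)} A line bundle $L$ on $Y$ has a quantization if and only if
\begin{align}
c_1(L)-\tfrac12c_1(K_Y)&=At(\ohb,Y)&&\text{in }H^2(Y,\Omega_Y^{\ge1}),\label{c1}\\
i_Y^*\omega_k&=0&&\text{in }H^2_\dr(Y),\text{ for all }k\ge2.\label{c2}
\end{align}

\textup{(ii)} The set $Q(X,\omega,Y)$ of isomorphism classes of quantized line
bundles on $Y$ is either empty or a principal homogeneous space for the group of
isomorphism classes of $\oo_Y[[\hb]]^\times$-torsors with a flat algebraic
connection.
\end{theorem}

\begin{rem}
The symmetrized module structure on $J/J^2$ is implicit in \cite{BGKP}. It is the
one described by the \v Cech cocycle in \cite[\S5.3]{BGKP}, which is computed from
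star-products with first order term $\frac12\{-,-\}$; see also \cite[\S1]{BC} and
\cite[\S4.1]{LY}. In (ii), the connection is part of the data, and isomorphisms
preserve it.
\end{rem}

The proof rests on \emph{Euler derivations}, the derivations that send $\hb$ to
$\hb$. Comparing local Euler derivations gives a class $\kappa$, equal up to sign
to $\hb\partial_\hb(\hb^{-1}i_Y^*\per(\ohb))$. The derivative kills exactly the
term $\omega_1$, so \eqref{c2} says that $\kappa=0$. If a quantized line bundle
exists, then local Euler derivations act on its jets, and this exhibits $\kappa$
as a coboundary. Conversely, if $\kappa=0$, then the eigenspaces of suitable Euler
derivations identify the completion of $\ohb$ along $Y$, locally, with the
completed Rees algebra of a sheaf $\D$ of twisted differential operators. A linear
differential equation in $\hb$ glues these identifications to an equivalence of
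module categories (Proposition \ref{equiv}). Condition \eqref{c1} and part (ii)
then become familiar facts about $\D$-modules of rank one.

The proof in \cite{BGKP}, like those of its extensions in \cite{BC,LY}, encodes a
module as a lift of a transitive Harish-Chandra torsor. It determines the
automorphism group of the Weyl algebra together with its standard module, compares
two central extensions modulo $\{\pm1\}$, and identifies two successive
obstructions, one of them by equivariant descent of Picard algebroids. None of
these steps is needed here, and no result of those papers is assumed. We do keep
the jet bundle, since the period is defined through it. A proalgebraic group
occurs only in that definition, which we differentiate once.

Several ingredients are due to others. The class attached to local Euler
derivations is Deligne's \cite{De}, see also \cite{GR}. Lemma \ref{deligne} is the
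algebraic form of its known relation to Fedosov's class in the $C^\infty$ setting
\cite{De,WX,Ne}. The half-canonical shift in Lemma \ref{half} appears in
\cite[\S1]{BC} and \cite[\S4.1]{LY}. Closest in spirit to our argument is the
theorem of Leung and Yu \cite{LY} that, in the presence of a
$\mathbb G_m$-action scaling $\omega$, graded quantizations are determined by
first order data. In the analytic setting, Kashiwara and Schapira
\cite[\S7.1]{KS} relate the algebra generated by $\hb^{-1}J$ to differential
operators on $Y$. For the analytic and $C^\infty$ precursors of Theorem
\ref{main}, see \cite{Ka,DS,NT}.

\section{Basic constructions}

\subsection{}\label{jets}
From now on all sheaves live on $Y$. Put $n=\dim Y$, $\oo=\oo_Y$ and
$A=i_Y^{-1}\ohb$, and view $J$ as an ideal of $A$. We have $[A,A]\subset\hb A$
and, since $Y$ is Lagrangian, $[J,J]\subset\hb J$.

Let $\W$ be the restriction to $Y$ of the jet bundle of $\ohb$
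\cite[Definition 1.4]{BK}. For $V\subset X$ open affine and $U=V\cap Y$, the
algebra $\W(U)$ is the completion of $\oo(U)\otimes_\kk\ohb(V)$ at the kernel of
the multiplication map to $\oo(U)$. The first factor makes $\W$ an
$\oo[[\hb]]$-algebra, and we call sections of
$\hb^{-1}\oo[[\hb]]\subset\hb^{-1}\W$ \emph{scalars}. The flat connection
$\nabla=d\otimes1$ acts on $\W$ by derivations, and the second factor maps $A$ to
flat sections.

The ideal $\J=\W J=J\W$ is stable under $\nabla$. The quotients $\W/\hb\W$ and
$\PP=\W/\J$ are the functions on the formal neighborhoods of the diagonal copy of
$Y$ in $Y\times X$ and in $Y\times Y$, respectively. In particular, $\W/\hb\W$ is
flat over $A/\hb A$.

Let $W=\kk[[x_1,\dots,x_n,y_1,\dots,y_n,\hb]]$ be the formal Weyl algebra, with
$[y_\mu,x_\nu]=\delta_{\mu\nu}\hb$ and all other pairs of generators commuting.
We use three standard facts about jets, see \cite[\S\S1,3]{BK}. The first is the
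formal Darboux lemma (a detailed proof is in \cite[\S4.2]{BH}), and the other two
are forms of the formal Poincar\'e lemma.

\begin{itemize}
\item[(F1)] Zariski locally, $\W\cong\OW$ as augmented topological
$\oo[[\hb]]$-algebras.
\item[(F2)] The center of $\OW$ is $\oo[[\hb]]$, and every continuous
$\oo[[\hb]]$-linear derivation of $\OW$ equals $\ad u$ for some
$u\in\hb^{-1}\OW$.
\item[(F3)] For a vector bundle $B$ on $Y$ and an open affine $U$, the de Rham
complex of the jet bundle $\PP\otimes_AB$ over $U$ is a resolution of $B(U)$.
\end{itemize}

Throughout, $\{U_i\}$ is a finite affine open covering of $Y$, refined whenever a
local choice requires it.

\subsection{}\label{adapt}
We first adjust the coordinates to the ideal $\J$.

\begin{lemma}\label{coord}
The isomorphism in \textup{(F1)} can be chosen so that
$\J=(\hb,y_1,\dots,y_n)$.
\end{lemma}

\begin{proof}
The ideal $\J/\hb\W$ defines a family of smooth formal Lagrangians through the
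origin. After a linear symplectic change of coordinates, locally on $Y$, their
tangent spaces at the origin are given by $y=0$. By the implicit function theorem,
$\J$ is generated by $\hb$ and elements $y_\mu-f_\mu$, where $f_\mu\in\oo[[x]]$
has no constant term. Now
\[
\hb^{-1}[y_\mu-f_\mu,\,y_\nu-f_\nu]=\partial_\nu f_\mu-\partial_\mu f_\nu
\ \in\ \J\cap\oo[[x]]=0 .
\]
So we may replace $y_\mu$ by $y_\mu-f_\mu$.
\end{proof}

Call such coordinates \emph{adapted}. Give $x_\mu$ \emph{weight} $0$, and give
$y_\mu$ and $\hb$ weight $1$. The relations of $W$ are homogeneous, and $\J^k$
consists of the series all of whose terms have weight $\ge k$. Thus $\W$ is
$\J$-adically complete, and $\J^k/\J^{k+1}$ is a free left module over
$\PP=\oo[[x]]$ on the monomials $\hb^ry^\lambda$ with $r+|\lambda|=k$.

\begin{lemma}\label{basis}
Let $p_1,\dots,p_n\in J$ lift local equations of $Y$. The ordered monomials
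$\hb^rp^\lambda$, $r+|\lambda|=k$, form a basis of the left $\oo$-module
$J^k/J^{k+1}$, and $\J^k/\J^{k+1}=\PP\otimes_A(J^k/J^{k+1})$.
\end{lemma}

\begin{proof}
Since $[J,J]\subset\hb J$, induction on $k$ shows that these monomials generate
the left ideal $J^k$. Hence they generate $\J^k=\W J^k$. Their number is the rank
of the free $\PP$-module $\J^k/\J^{k+1}$, so they form a basis of it. As
$A/J\to\PP$ is injective, they are also independent in $J^k/J^{k+1}$.
\end{proof}

Put $\wh A=\varprojlim A/J^k$ and $\wh J^k=\ker(\wh A\to A/J^k)$. For $k\ge0$ and
every open affine $U$ with adapted coordinates,
\begin{equation}\label{poincare}
\wh J^k(U)\longrightarrow\Gamma(U,\Omega_Y^\bullet\otimes\J^k)
\quad\text{is a quasi-isomorphism.}
\end{equation}
Indeed, both sides are complete filtered complexes, and on the graded pieces this
is (F3), by Lemma \ref{basis}. In particular, $\wh A$ is the sheaf of flat
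sections of $\W$.

\subsection{}\label{tdo}
By Lemma \ref{basis}, $\hb$ is not a zero divisor in
$\gr A=\bigoplus_kJ^k/J^{k+1}$. Let $\D$ be the degree zero part of
$(\gr A)[\hb^{-1}]$, filtered by $\D_k=\hb^{-k}(J^k/J^{k+1})$. Then
\begin{equation}\label{rees}
\prod_{k\ge0}J^k/J^{k+1}=\prod_{k\ge0}\hb^k\D_k\ \subset\ \D[[\hb]].
\end{equation}
We have $\D_0=\oo$, and $\D_1/\D_0$ is the conormal bundle of $Y$. As $Y$ is
Lagrangian, the map $a\mapsto[a,-]$ identifies this bundle with $\T_Y$. Lemma
\ref{basis} gives $\gr\D=\Sym\T_Y$. So $\D$ is a sheaf of twisted differential
operators: it is the enveloping algebra of the Picard algebroid $\D_1$, on which
$\oo$ acts by \emph{left} multiplication.

Recall from \cite[\S2.1]{BB} that Picard algebroids are classified by
$H^2(Y,\Omega_Y^{\ge1})$. Given $\oo$-linear splittings $s_i$ of the projection to
$\T_Y$ over $U_i$, the class is represented by the curvatures of the $s_i$ and the
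differences $s_j-s_i$. The algebroid of first order differential operators on $L$
has class $c_1(L)$, and a $\D$-module structure on the $\oo$-module $L$ is an
isomorphism of $\D_1$ with this algebroid. Hence such a structure exists if and
only if $c_1(L)=[\D_1]$.

\begin{lemma}\label{half}
One has $[\D_1]=At(\ohb,Y)+\frac12c_1(K_Y)$. Therefore, $L$ admits a $\D$-module
structure if and only if \eqref{c1} holds.
\end{lemma}

\begin{proof}
Choose splittings $s_i$ of $\D_1$ and a volume form on each $U_i$, with divergence
$\dv_i$. The formula $\xi\mapsto\mathrm{Lie}_\xi-\dv_i\xi$ defines a flat
connection on $K_Y|_{U_i}$. So $c_1(K_Y)$ is represented by $(0,\dv_i-\dv_j)$.

The class $At(\ohb,Y)$ is that of $\D_1$ with the module structure
$f\circ a=fa+\frac12[a,f]$. The splitting $s_i+\frac12\dv_i$ is linear for this
structure, because $\dv_i(f\xi)=f\dv_i\xi+\xi(f)$. It has the same curvature as
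$s_i$, because $\dv_i[\xi,\eta]=\xi(\dv_i\eta)-\eta(\dv_i\xi)$. Thus
$At(\ohb,Y)-[\D_1]$ is represented by $\frac12(0,\dv_j-\dv_i)$.
\end{proof}

\section{Euler derivations and the period map}

\subsection{}\label{period}
For an $\oo$-module $\mathcal V$ with a flat connection $\nabla$, let
$C^\bullet(\mathcal V)$ be the \v Cech--de Rham complex of the covering $\{U_i\}$.
Its differential is $\dd=\delta+(-1)^p\nabla$ in \v Cech degree $p$. The complex
of scalar cochains is a product of copies of $C^\bullet(\oo)$, one for each power
of $\hb$, and it computes $\hb^{-1}H^\bullet_\dr(Y)[[\hb]]$.

We write out the definition of the period in these terms. Give $x_\mu,y_\mu$
\emph{degree} $1$ and $\hb$ degree $2$, and put
$G=Sp_{2n}\ltimes\exp(\hb^{-1}W^{\ge3})$. The action of $G$ on $W$ gives a
surjection $\Ad:G\to\Aut W$ with central kernel $\exp(\hb\kk[[\hb]])$. The period
is the obstruction to lifting the transition functions of the jet bundle to $G$
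and, at the same time, its flat connection to $\hb^{-1}W$. (The group in
\cite{BK} and \cite[\S5.1]{BGKP} is the product of $G$ and a central vector group,
so the local lifts can be taken in $G$.)

Explicitly, choose trivializations $t_i:\W|_{U_i}\to\OW$, maps
$g_{ij}:U_i\cap U_j\to G$, and $\hb^{-1}W$-valued $1$-forms $\theta_i$ on $U_i$
such that
\[
t_it_j^{-1}=\Ad g_{ij},\qquad t_i\nabla t_i^{-1}=d+\ad\theta_i .
\]
Then $\hb^{-1}i_Y^*\per(\ohb)$ is the class of the scalar $2$-cocycle
$(\alpha_i,\beta_{ij},c_{ijl})$ given by
\begin{equation}\label{cocycle}
\begin{gathered}
\alpha_i=d\theta_i+\tfrac12[\theta_i,\theta_i],\qquad
\beta_{ij}=g_{ij}\theta_jg_{ij}^{-1}-dg_{ij}\,g_{ij}^{-1}-\theta_i,\\
g_{ij}g_{jl}=\exp(c_{ijl})\,g_{il}.
\end{gathered}
\end{equation}
The overall sign of this class is a matter of convention and does not affect
\eqref{c2}.

\subsection{}
The derivative of the period has a linear description.

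\begin{definition}
An \emph{Euler derivation} of $\W$ is a continuous $\oo$-linear derivation $E$
such that $E(\hb)=\hb$.
\end{definition}

Choose an Euler derivation $E_i$ on each $U_i$, and view $E=(E_i)$ as an element
of $C^0(\End_\oo\W)$. The components $[\nabla,E_i]$ and $E_j-E_i$ of $\dd E$ are
$\oo[[\hb]]$-linear derivations. So (F2) gives
\begin{equation}\label{w}
\dd E=\ad w\qquad\text{for some }w\in C^1(\hb^{-1}\W).
\end{equation}
Since $\ad(\dd w)=\dd^2E=0$, the cocycle $\dd w$ is scalar. Let
$\kappa\in\hb^{-1}H^2_\dr(Y)[[\hb]]$ be its class.

This class is unchanged by refining the covering, and it does not depend on the
choices. Indeed, $w$ is determined by $E$ up to a scalar cochain. Any other choice
of Euler derivations has the form $E+\ad f$ with $f\in C^0(\hb^{-1}\W)$, and for
it we may use $w+\dd f$.

\begin{lemma}\label{deligne}
One has $\kappa=-\sum_{k\ge2}(k-1)\hb^{k-1}\,i_Y^*\omega_k$. In particular,
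$\kappa=0$ if and only if \eqref{c2} holds.
\end{lemma}

\begin{proof}
Let $\epsilon$ be the Euler derivation of $\OW$ that multiplies elements of degree
$k$ by $k/2$. The degree grading gives an action of $\mathbb G_m$ on $G$ by
automorphisms, so $\gamma_{ij}=\epsilon(g_{ij})g_{ij}^{-1}$ is defined as a
section of $\hb^{-1}\OW$. Take $E_i=t_i^{-1}\epsilon\,t_i$. In the trivialization
$t_i$, where $\nabla=d+\ad\theta_i$, we have
\[
[\nabla,E_i]=-\ad\epsilon(\theta_i),\qquad E_j-E_i=-\ad\gamma_{ij}.
\]
So we may take $w=-(\epsilon(\theta_i),\gamma_{ij})$. Applying $\epsilon$ to
\eqref{cocycle} gives
\begin{align*}
\epsilon(\alpha_i)&=\nabla\epsilon(\theta_i),\\
\epsilon(\beta_{ij})&=g_{ij}\,\epsilon(\theta_j)\,g_{ij}^{-1}-\epsilon(\theta_i)
-\nabla\gamma_{ij},\\
\epsilon(c_{ijl})&=g_{ij}\,\gamma_{jl}\,g_{ij}^{-1}-\gamma_{il}+\gamma_{ij}.
\end{align*}
The second line uses the identity
$\epsilon(dg\,g^{-1})=d\gamma+[\gamma,dg\,g^{-1}]$ and the fact that $\beta_{ij}$
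is central. The right hand sides are the components of $-\dd w$, written in the
trivialization $t_i$. On scalars $\epsilon=\hb\partial_\hb$, so
$-\kappa=\hb\partial_\hb\bigl(\hb^{-1}i_Y^*\per(\ohb)\bigr)$. Finally,
$i_Y^*\omega=0$.
\end{proof}

\subsection{}\label{weight}
For the rest of the paper we compute $\kappa$ with a different choice. Fix adapted
coordinates on each $U_i$, and let $E_i$ multiply elements of \emph{weight} $k$ by
$k$. Then
\begin{equation}\label{normal}
E_i\text{ preserves }\J^k\text{ and acts on }\J^k/\J^{k+1}\text{ by }k,
\quad\text{for all }k\ge0 .
\end{equation}
Hence $[\nabla,E_i]$ and $E_j-E_i$ map $\J^k$ into $\J^{k+1}$. In adapted
coordinates, the terms of weight $-1$ and $0$ in each component of $w$ are
therefore central, and we may discard them. Thus \eqref{w} holds with
\[
w\in C^1(\hb^{-1}\J^2).
\]

\section{Proof of the main result}

\subsection{}
We begin with the necessity of \eqref{c2}.

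\begin{proposition}\label{nec}
If some line bundle $L$ on $Y$ has a quantization $M$, then $\kappa=0$.
\end{proposition}

\begin{proof}
By completeness, $M$ is supported on $Y$, so it is an $A$-module. Put
$\M=\varprojlim\W\otimes_A(M/\hb^kM)$. This is a $\W$-module with a compatible
flat connection $\nabla\otimes1$.

Let us describe $\M$ on $U_i$. We may assume that $L|_{U_i}$ has a generator, and
it lifts to some $m\in M(U_i)$ because $H^1(U_i,L)=0$. Since $A$ and $\W$ have no
$\hb$-torsion and $\W/\hb\W$ is flat over $A/\hb A$, we have
$\mathrm{Tor}_1^A(\W,L)=\mathrm{Tor}_1^{A/\hb A}(\W/\hb\W,L)=0$. So the $\hb$-adic
filtration of $\W\otimes_A(M/\hb^kM)$ has $k$ quotients, each equal to
$\PP\otimes_AL=\oo[[x]]\,m$. Hence $\M|_{U_i}$ is the free $\oo[[x,\hb]]$-module
generated by $m$, and $\J\M=\hb\M$.

We normalize $m$ in the usual way, as in \cite[\S2.3]{BGKP}. Write
$y_\mu m=\hb f_\mu m$, so that $y_\mu$ acts as $\hb(\partial_\mu+f_\mu)$. These
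operators commute, so $f_\mu=\partial_\mu f$ for some $f\in\oo[[x,\hb]]$ vanishing
at $x=0$. Replacing $m$ by $\exp(-f)m$, we get
\[
\M|_{U_i}=\oo[[x,\hb]],\qquad y_\mu=\hb\,\partial/\partial x_\mu .
\]
Two things are visible in this model. First, every $\W$-linear endomorphism of
$\M$ is a scalar, since the image of $1$ is killed by all $y_\mu$. Second, the
operator $e_i=\hb\partial_\hb$ on $\M|_{U_i}$ satisfies $[e_i,a]=E_i(a)$ for
$a\in\W$.

Now $\hb^{-1}\J$ acts on $\M$ compatibly with the connections, so both $e=(e_i)$
and $w$ are cochains in $C^\bullet(\End_\oo\M)$. For $a\in\W$ we have
$[\dd e,a]=(\dd E)(a)=[w,a]$. Hence $z=w-\dd e$ is a scalar cochain, and
$\dd w=\dd z$.
\end{proof}

\subsection{}
Let $\mathsf M(A)$ be the category of complete flat left $A$-modules $M$ with
$JM\subset\hb M$. It contains all quantized line bundles. Let $\mathsf M(\D)$ be
the category of complete flat left $\D[[\hb]]$-modules.

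\begin{proposition}\label{equiv}
If $\kappa=0$, then there is an equivalence $\Phi:\mathsf M(\D)\to\mathsf M(A)$
such that $\Phi(N)/\hb\Phi(N)\cong N/\hb N$ as $\oo$-modules.
\end{proposition}

\begin{proof}
\emph{Step 1: making the Euler derivations flat.}
Take $E$ and $w$ as in \S\ref{weight}. The scalars in $\hb^{-1}\J^2$ are
$\hb\oo[[\hb]]$, so $\kappa=0$ means that $\dd w=\dd z$ for some
$z\in C^1(\hb\oo[[\hb]])$. Replacing $w$ by $w-z$, we may assume that
$w=(v_i,u_{ij})$ is a cocycle. In particular, $\nabla v_i=0$. By
\eqref{poincare}, $v_i=\nabla f_i$ for some $f_i\in\hb^{-1}\J^2(U_i)$.

Replace $E$ by $E-\ad f$ and $w$ by $w-\dd f$. This preserves \eqref{w} and
\eqref{normal}, and it makes $v_i=0$. Now $E_i$ commutes with $\nabla$, so it acts
on $\wh A|_{U_i}$. The sections $u_{ij}$ are flat, so they lie in
$\hb^{-1}\wh J^2$, and
\begin{equation}\label{atlas}
E_j=E_i+\ad u_{ij},\qquad u_{ij}+u_{jl}=u_{il}.
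\end{equation}

\emph{Step 2: eigenspaces.}
The derivation $E_i$ acts on $J^k/J^{k+1}$ by $k$, and these eigenvalues are
distinct. So $E_i$ is diagonalizable on every quotient $A/J^k$. In the limit,
$\wh A|_{U_i}=\prod_{k\ge0}\ker(E_i-k)$, where $\ker(E_i-k)\subset\wh J^k$ maps
isomorphically onto $J^k/J^{k+1}$. Since $E_i$ is a derivation with
$E_i(\hb)=\hb$, we obtain from \eqref{rees} an isomorphism of
$\kk[[\hb]]$-algebras on $U_i$,
\[
\phi_i:\ \wh A\ \xrightarrow{\ \sim\ }\ \prod_{k\ge0}\hb^k\D_k\ \subset\ \D[[\hb]],
\qquad \phi_iE_i=\hb\partial_\hb\,\phi_i ,
\]
which induces the identity on $\gr A$.

Over any open subset of $U_i$, restriction of scalars along $\phi_i$ is an
isomorphism of categories $\phi_i^*:\mathsf M(\D)\to\mathsf M(A)$. Indeed, for $M$
in $\mathsf M(A)$ we have $J^kM\subset\hb^kM$, so the action of $A$ extends to
$\wh A$ by continuity. It then extends uniquely to $\D[[\hb]]$, with $b\in\D_k$
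acting as $\hb^{-k}\phi_i^{-1}(\hb^kb)$, and $A$-linear maps respect this
extension.

\emph{Step 3: gluing.}
We have $\phi_i(u_{ij})\in\hb\D[[\hb]]$. So on $U_i\cap U_j$ the equation
\begin{equation}\label{ode}
\hb\partial_\hb\,q_{ij}=-\phi_i(u_{ij})\,q_{ij},\qquad q_{ij}\in1+\hb\D[[\hb]],
\end{equation}
has a unique solution, found coefficient by coefficient. We claim that
\begin{equation}\label{glue}
\phi_j=q_{ij}^{-1}\phi_i\,q_{ij},\qquad q_{ij}q_{jl}=q_{il}.
\end{equation}
Put $\psi(a)=q_{ij}^{-1}\phi_i(a)q_{ij}$. By \eqref{ode} and \eqref{atlas},
\[
\hb\partial_\hb\,\psi(a)=\psi\bigl(E_ia+[u_{ij},a]\bigr)=\psi(E_ja).
\]
If $E_ja=ka$, it follows that $\psi(a)$ lies in $\hb^k\D$, as does $\phi_j(a)$.
Both are congruent to $\phi_i(a)$ modulo $\hb^{k+1}$, so they are equal. By
continuity, $\psi=\phi_j$. Using this, we find
\[
\hb\partial_\hb(q_{ij}q_{jl})
=-\phi_i(u_{ij})\,q_{ij}q_{jl}-q_{ij}\,\phi_j(u_{jl})\,q_{jl}
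=-\phi_i(u_{il})\,q_{ij}q_{jl}.
\]
Uniqueness in \eqref{ode} now gives the second identity in \eqref{glue}.

For $N$ in $\mathsf M(\D)$, the identities \eqref{glue} say that multiplication by
$q_{ij}$ is an $A$-linear isomorphism $\phi_j^*N\to\phi_i^*N$, and that these
isomorphisms satisfy the cocycle condition. Let $\Phi(N)$ be the glued module. The
functor $\Phi$ is defined over every open subset of $Y$, compatibly with
restriction. By Step 2 it is an equivalence locally. Since objects and morphisms
of both categories glue, it is an equivalence. Finally, modulo $\hb$ we have
$q_{ij}\equiv1$ and $\phi_i(a)\equiv a|_Y$, which gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If \eqref{c2} fails, then no line bundle has a quantization, by Lemma
\ref{deligne} and Proposition \ref{nec}. So assume \eqref{c2}. By Lemma
\ref{deligne} and Proposition \ref{equiv}, the quantizations of $L$ correspond to
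the objects $N$ of $\mathsf M(\D)$ with $N/\hb N\cong L$.

(i) Such an $N$ makes $L$ a $\D$-module. Conversely, if $L$ is a $\D$-module, we
can take $N=L[[\hb]]$. By Lemma \ref{half}, a quantization of $L$ therefore exists
exactly when \eqref{c1} holds.

(ii) If $N/\hb N$ is a line bundle, then a generator of it over an open affine
lifts to a free generator of $N$ over $\oo[[\hb]]$. So $Q(X,\omega,Y)$ is the set
of isomorphism classes of $\D[[\hb]]$-modules that are locally free of rank one
over $\oo[[\hb]]$. An $\oo[[\hb]]^\times$-torsor with a flat connection is the
same as a locally free $\oo[[\hb]]$-module $P$ of rank one with a flat
$\kk[[\hb]]$-linear connection. Let it act by
\[
N\ \mapsto\ N\otimes_{\oo[[\hb]]}P,
\]
where $\D_1$ acts on the tensor product by the Leibniz rule.

Given two such modules $N$ and $N'$, the algebroid $\D_1$ acts on
$P=\mathcal H\mathit{om}_{\oo[[\hb]]}(N,N')$ by commutators. The subsheaf
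$\oo\subset\D_1$ acts by zero, so this action is a flat connection. Evaluation
$N\otimes P\to N'$ is an isomorphism of $\D[[\hb]]$-modules, so the group acts
transitively. For any $P$, the natural isomorphism
$P\cong\mathcal H\mathit{om}_{\oo[[\hb]]}(N,N\otimes P)$ respects the connections,
so the group acts freely. \qed

\subsection{Final remarks}
The argument also applies to vector bundles of rank $r\ge1$. Proposition
\ref{equiv} makes no assumption on the rank. In the proof of Proposition
\ref{nec}, the operators $\hb^{-1}y_\mu$ define a flat connection on a free
$\oo[[x,\hb]]$-module of rank $r$, and one replaces $m$ by a flat basis. Then
$\End_\W\M$ is locally the algebra of $r\times r$ matrices over $\oo[[\hb]]$, and
its trace commutes with $\nabla$. So $z=w-\dd e$ satisfies
$\dd w=\dd(\frac1r\operatorname{tr}z)$, and again $\kappa=0$. Hence a nonzero
vector bundle on $Y$ has a quantization if and only if \eqref{c2} holds and the
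bundle admits a $\D$-module structure. This is the existence criterion of
Baranovsky and Chen \cite[Theorem 1 and Proposition 2]{BC}.

\end{document}
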